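\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def \R{\mathbb{R}}
\def \grad{\nabla}
\def \e{\varepsilon}
\def \M{\mathcal{M}}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}

\begin{document}

\title[Tomography from Tagged Photon Counts]{Acousto-Optic Tomography from Tagged Photon Counts on a Small Boundary Patch}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ultrasound shifts the frequency of some of the light in a scattering medium. Chung, Hoskins and Schotland recovered the coefficients of a radiative transport model of this effect by using singular sources and detectors. We show that if the phase function is known, then one isotropic source and one angularly averaged detector, sharing an arbitrarily small patch of the boundary, are enough. The total intensity of the shifted light, as a function of the ultrasound profile, determines both the absorption and the scattering coefficient throughout the domain. No smallness or genericity is assumed. The determination is H\"older stable, and in the diffusive scaling the stability constant grows only polynomially with the optical thickness.
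\end{abstract}

\maketitle

\section{Introduction}

When ultrasound passes through a scattering medium, part of the light in the medium is shifted in frequency. The shifted photons, usually called tagged photons, can be counted separately at the boundary. Acousto-optic imaging aims to use them to find the optical properties of the medium at depths which unscattered light does not reach.

Much of the mathematical theory is set in the diffusion approximation; see for instance \cite{AllBan, ABGNS, BalSch, ChuHosSchDiffuse, PowArrLeu}. For the radiative transport equation (RTE) itself, absorption and scattering were reconstructed by Chung and Schotland \cite{ChuSch} in an incoherent model, and by Chung, Hoskins and Schotland \cite{ChuHosSch} in the multi-frequency model of \cite{HosSch}. Both papers build on the singular decomposition of Choulli and Stefanov \cite{ChoSte}. They use families of sources and detectors, concentrated near single directions, to isolate photons that cross the whole medium with at most one collision. Such photons are exponentially rare in a thick medium. A typical experiment has instead one broad source, and one detector which adds up the tagged light that reaches it. In this paper we prove that an experiment of this kind determines both coefficients.

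Let $X \subset \R^3$ be a bounded convex domain with smooth boundary and outward normal $\nu$, and let
\[
\Gamma_\pm = \{(x,\theta) \in \partial X \times S^2 : \pm\theta\cdot\nu(x) > 0\}.
\]
Light is attenuated at the rate $\sigma(x)$ and scattered according to the kernel $k = \mu(x)p(x,\theta,\theta')$. Here $\mu$ is the scattering coefficient, $p$ is the phase function, and $\sigma - \mu$ is the absorption coefficient. We write
\[
Au = -\sigma u + \mu Pu, \qquad Pu(x,\theta) = \int_{S^2} p(x,\theta,\theta')u(x,\theta')\,d\theta'.
\]
For an ultrasound field with spatial profile $q(x)$, the model is
\begin{equation}\label{System}
\begin{split}
\theta\cdot\grad u_{00} &= Au_{00},\\
\theta\cdot\grad u_{01} &= Au_{01} + q\,u_{00},\\
\theta\cdot\grad u_{11} &= Au_{11} + q\,u_{01},
\end{split}
\end{equation}
with $u_{00} = f$ and $u_{01} = u_{11} = 0$ on $\Gamma_-$. The function $u_{00}$ is the intensity at the source frequency, $u_{11}$ is the intensity of the tagged light, and $u_{01}$ is the coherence between the two. The known coupling constants have been scaled to one. In \cite{ChuHosSch, HosSch} the profile is a single standing wave. We take \eqref{System} as the model for superpositions too, and let $q$ range over the set $\mathcal{Q}$ of functions
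\[
q(x) = \cos(Q\cdot x + t) + \cos(Q'\cdot x + t'), \qquad Q,Q' \in \R^3, \quad t,t' \in \R.
\]

We fix one source $f$ and one detector sensitivity $g$. Each profile then produces two numbers,
\[
\M^{01}(q) = \int_{\Gamma_+} u_{01}\,g\;\theta\cdot\nu\,d\theta\,dS, \qquad
\M^{11}(q) = \int_{\Gamma_+} u_{11}\,g\;\theta\cdot\nu\,d\theta\,dS .
\]
The second is the tagged photon count, and our question is whether it determines $\sigma$ and $\mu$. We work under the following conditions, in which $M \geq 1$ is arbitrary.

\begin{description}
\item[Phase function condition] Throughout the paper, $p$ is known, is positive and Lipschitz on $\overline{X}\times S^2\times S^2$, and satisfies
\begin{equation}\label{Phase}
P1 = 1, \qquad p(x,\theta,\theta') = p(x,-\theta',-\theta).
\end{equation}
\item[Absorption condition]
\begin{equation}\label{Absorption}
M^{-1} \leq \mu \leq \sigma \leq M.
\end{equation}
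\item[Regularity condition]
\begin{equation}\label{Regularity}
\sigma \mbox{ and } \mu \mbox{ have Lipschitz constants at most } M.
\end{equation}
\end{description}

We call a source or detector \emph{diffuse} if it is the restriction of a nonnegative Lipschitz function on $\partial X\times S^2$ which is positive on $\{x_0\}\times S^2$ for at least one $x_0 \in \partial X$. We call the detector \emph{matched} if $g(x,\theta) = f(x,-\theta)$, as happens when the same optical element delivers and collects the light. The main example is $f = g = f(x)$, a bump function supported in an arbitrarily small patch.

Given two media $(\sigma_1,\mu_1)$ and $(\sigma_2,\mu_2)$, we mark the associated quantities by the subscripts $1$ and $2$. We let $\delta > 0$ be any number such that
\begin{equation}\label{Delta}
|\M^{11}_1(q) - \M^{11}_2(q)| \leq \delta \quad \mbox{for all } q \in \mathcal{Q}.
\end{equation}
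Our main result is the following.

\begin{theorem}\label{MainTheorem}
Let $f$ be any diffuse source and let $g$ be the matched detector. Then the map $(\sigma,\mu) \mapsto \M^{11}$ is injective on the set of coefficients satisfying \eqref{Absorption} and \eqref{Regularity}. Moreover, for every compact $Y \subset X$,
\[
\|\sigma_1 - \sigma_2\|_{L^\infty(Y)} + \|\mu_1 - \mu_2\|_{L^\infty(Y)} \leq C\delta^{1/216},
\]
where $C$ depends only on $X,Y,p,f$ and $M$.
\end{theorem}

The tagged intensity is essential here, although it plays no part in the reconstruction of \cite{ChuHosSch}. If $f = g = 1$ and $\sigma = \mu$, then $u_{00} = 1$ and $\M^{01}(q) = 4\pi\int_X q$, whatever $\mu$ is. The coherence does determine one coefficient, and for this the source and detector can be arbitrary.

\begin{theorem}\label{AbsorptionTheorem}
Let $f \in L^\infty(\Gamma_-)$ and $g \in L^\infty(\Gamma_+)$ be nonnegative and nonzero. For measurable coefficients satisfying \eqref{Absorption}, with $\mu$ known, the map $\sigma \mapsto \M^{01}$ is injective.
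\end{theorem}

The accompanying Lipschitz estimate is \eqref{LipschitzEstimate}. Our last result concerns optically thick media. We use the diffusive scaling
\begin{equation}\label{Diffusive}
\mu = \e^{-1}\mu_s, \qquad \sigma = \e^{-1}\mu_s + \e\mu_a, \qquad p = p(\theta\cdot\theta'),
\end{equation}
where $\mu_s \geq M^{-1}$, $\mu_a \geq 0$, and $\|\mu_s\|_{C^2(\overline X)} + \|\mu_a\|_{C^{0,1}(\overline X)} \leq M$.

\begin{theorem}\label{ThickTheorem}
Let $f$ and $g$ be diffuse, let $Y \subset X$ be compact, and consider two media of the form \eqref{Diffusive}. Suppose that either
\begin{enumerate}
\item[(i)] the detector is matched, or
\item[(ii)] $\mu_{s,1} = \mu_{s,2}$ outside $Y$.
\end{enumerate}
Then for $0 < \e < \e_0$,
\[
\|\mu_{a,1} - \mu_{a,2}\|_{L^\infty(Y)} + \|\mu_{s,1} - \mu_{s,2}\|_{L^\infty(Y)} \leq C\e^{-m}\delta^{1/216}.
\]
Here $m$ is an absolute constant, and $C$ and $\e_0$ depend only on $X,Y,p,f,g$ and $M$.
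\end{theorem}

We make three remarks. First, to our knowledge Theorem \ref{MainTheorem} is the first global uniqueness theorem for both coefficients of the RTE from acousto-optic data with one isotropic source and one averaging detector. Allmaras and Bangerth \cite{AllBan} posed a single-detector problem for the absorption in a diffusion model, and studied it numerically and by linearization. Li, Yang and Zhong \cite{LiYanZho} treat averaged data in a transport model of fluorescence, where a specially designed illumination gives an approximate reconstruction of an absorption coefficient. The linear problem of finding an internal source from one optical measurement is studied in \cite{ChuYanYan}. For averaged data without ultrasound, see \cite{BalLanMon}.

Secondly, the polynomial factor in Theorem \ref{ThickTheorem} should be compared with the analysis of Chung, Lai and Li \cite{ChuLaiLi}. Their estimates for the method of \cite{ChuSch} call for beams of angular width $e^{-C/\e}$ and have a stability constant $e^{C/\e}$. Without ultrasound, stability deteriorates to logarithmic in the diffusive regime \cite{DFRV, ZhaZho}.

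Thirdly, the reduction in optical data has a price. The phase function, which is part of the unknown in \cite{ChuHosSch}, is known here. We also use two acoustic waves at a time, with independent wave vectors of all lengths. For an unmatched detector we recover both coefficients only in case (ii) of Theorem \ref{ThickTheorem}. We have not tried to optimize the exponents.

The proof runs as follows. The photon count is a quadratic form in $q$, and its kernel is an internal functional of two points (Section 2). Near the diagonal, this kernel reveals the product $u_{00}(x,\theta)u_{00}(x,-\theta)$ and a weighted density of collisions (Section 3). Section 4 explains informally how these two quantities give the coefficients. Section 5 contains the proofs of the three theorems.

\section{Internal Functionals}

From now on we write $u = u_{00}$. Let $GS$ be the solution of $\theta\cdot\grad w = Aw + S$ which vanishes on $\Gamma_-$; see Proposition \ref{Collision}. Then $u_{01} = G(qu)$ and $u_{11} = G(qG(qu))$.

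Let $P^*$ and $A^*$ be the transposes of $P$ and $A$ on $L^2(S^2)$, and let $v$ solve
\[
-\theta\cdot\grad v = A^*v, \qquad v|_{\Gamma_+} = g.
\]
By \eqref{Phase}, the function $v(x,-\theta)$ solves the forward equation with source $g(x,-\theta)$. Thus every estimate for $u$ has a counterpart for $v$, and
\begin{equation}\label{Matched}
v(x,\theta) = u(x,-\theta) \quad \mbox{if the detector is matched.}
\end{equation}
Integrating $\theta\cdot\grad(v\,GS)$ over $X\times S^2$ gives
\[
\int_{\Gamma_+} (GS)\,g\;\theta\cdot\nu\,d\theta\,dS = \int_X\int_{S^2} Sv\,d\theta\,dx.
\]
With $S = qu$ we obtain the functional of \cite{ChuHosSch}:
\begin{equation}\label{HFunctional}
\M^{01}(q) = \int_X qH\,dx, \qquad H(x) = \int_{S^2} uv\,d\theta.
\end{equation}
With $S = qG(qu)$ we obtain
\begin{equation}\label{ZFunctional}
\M^{11}(q) = \int_X\int_{S^2} qv\,G(qu)\,d\theta\,dx = \int_X\int_X Z(y',y)q(y')q(y)\,dy'\,dy.
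\end{equation}
Here $Z$ is the symmetric part of the kernel of the operator $q \mapsto \int_{S^2} vG(qu)\,d\theta$. Proposition \ref{Expansion} shows that $Z$ is an integrable function. We extend it by zero to $\R^6$.

\begin{prop}\label{FourierStability}
The count $\M^{11}$ determines $Z$, and $\|\hat Z_1 - \hat Z_2\|_{L^\infty(\R^6)} \leq 2\delta$.
\end{prop}

\begin{proof}
Let $a = \cos(Q\cdot x + t)$ and $b = \cos(Q'\cdot x + t')$. Then $a \pm b \in \mathcal{Q}$, and
\[
\M^{11}(a+b) - \M^{11}(a-b) = 4\iint Z(y',y)a(y')b(y)\,dy'\,dy.
\]
The Fourier transform $\hat Z(Q,Q')$ is a combination of four such integrals with coefficients of modulus one.
\end{proof}

We will also use the density of collisions undergone by the detected photons,
\begin{equation}\label{CollisionDensity}
\rho(x,\theta,\theta') = k(x,\theta,\theta')\,u(x,\theta')\,v(x,\theta), \qquad R(x) = \iint \rho\,d\theta\,d\theta'.
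\end{equation}
The attenuation cancels when $uv$ is differentiated along a ray:
\begin{equation}\label{Balance}
\theta\cdot\grad(uv) = \int_{S^2} \big(\rho(x,\theta,\theta') - \rho(x,\theta',\theta)\big)\,d\theta'.
\end{equation}

\section{RTE Solutions}

Let $t_-(x,\theta)$ be the distance from $x$ to $\partial X$ in the direction $-\theta$, let $\gamma_- = x - t_-\theta$, and let $\tau(x,y)$ be the integral of $\sigma$ over the segment from $x$ to $y$. We use the standard operators
\begin{gather*}
Jf = e^{-\tau(x,\gamma_-)}f(\gamma_-,\theta), \qquad
T^{-1}S = \int_0^{t_-} e^{-\tau(x,x-t\theta)}S(x-t\theta,\theta)\,dt,\\
K = T^{-1}\mu P.
\end{gather*}
All data are taken to be bounded Borel functions, and equations are understood along each chord of $X$.

\begin{prop}\label{Collision}
Under \eqref{Absorption}, the problem $\theta\cdot\grad w = Aw + S$, $w|_{\Gamma_-} = f$, has the unique bounded solution
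\[
w = \sum_{j\geq 0} K^jJf + GS, \qquad G = \sum_{j\geq 0}K^jT^{-1}.
\]
If $f,S \geq 0$ then $w \geq 0$. In particular, $0 \leq u \leq \sup f$ when $f \geq 0$.
\end{prop}

\begin{proof}
The problem is equivalent to $w = Jf + T^{-1}S + Kw$. Since $\mu \leq \sigma$, the positive operator $K$ has norm at most $1 - e^{-M\diam X}$ on bounded functions. The upper bound for $u$ follows by applying positivity to $\sup f - u$.
\end{proof}

\begin{lemma}\label{Positivity}
Assume \eqref{Absorption}, and let $f \geq 0$ be nonzero. There are $c,C > 0$, depending on $X,p,f$ and $M$, such that
\[
c\big(f(\gamma_-,\theta) + t_-\big) \leq u(x,\theta) \leq C\big(f(\gamma_-,\theta) + t_-\big).
\]
\end{lemma}

\begin{proof}
Polar coordinates about $x$, together with convexity, give
\[
\int_{S^2} u(x,\theta)\,d\theta \geq \int_{S^2} KJf(x,\theta)\,d\theta \geq c\int_X\int_{S^2} Jf\,d\theta\,dy \geq c.
\]
Hence $c \leq \mu Pu \leq C$, and the claim follows from $u = Jf + T^{-1}\mu Pu$.
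\end{proof}

For the rest of this section we assume \eqref{Absorption} and \eqref{Regularity}, and we take $f$ and $g$ to be Lipschitz. With Theorem \ref{ThickTheorem} in mind, we note that \emph{all remaining constants in this section are bounded by}
\begin{equation}\label{Polynomial}
C_0\big(M + \|G\|_{L^\infty\to L^\infty}\big)^m,
\end{equation}
where $C_0$ depends only on $X,p,f,g$, and $m$ is absolute. When two media are involved we take the larger of the two norms. The reason is that the estimates below use only $e^{-\tau} \leq 1$, the upper bounds in \eqref{Absorption} and \eqref{Regularity}, and a fixed number of applications of $G$.

Let $d(x)$ be the distance from $x$ to $\partial X$, and put
\[
\ell(x) = 1 + \log\frac{\diam X}{d(x)}, \qquad I\varphi(x) = \int_X \frac{\varphi(y)}{|x-y|^2}\,dy.
\]
In polar coordinates we see that
\begin{equation}\label{Riesz}
|S(x,\theta)| \leq \varphi(x) \quad \mbox{implies} \quad \int_{S^2} |T^{-1}S|\,d\theta \leq I\varphi.
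\end{equation}
The kernels of $I^2$, $I^3$ and $I^4$ are bounded by $C|x-y|^{-1}$, $C(1 + |\log|x-y||)$ and $C$, respectively.

\begin{lemma}\label{Lipschitz}
For $x \in X$ and $(y,\theta) \in \Gamma_-$,
\begin{equation}\label{BoundaryEstimate}
|u(x,\theta) - f(y,\theta)| \leq \frac{C|x-y|}{|\theta\cdot\nu(y)|}.
\end{equation}
Moreover, $u$ is locally Lipschitz on $X\times S^2$ with $|\grad_{x,\theta}u| \leq C/d(x)$, and
\begin{equation}\label{L1Lipschitz}
\|u(x,\cdot) - u(x',\cdot)\|_{L^1(S^2)} \leq C\ell(x)|x-x'| \quad \mbox{if } |x-x'| \leq d(x)/2.
\end{equation}
\end{lemma}

\begin{proof}
The domain lies on one side of its tangent plane at $y$, so $t_-(x,\theta) \leq |x-y|/|\theta\cdot\nu(y)|$. Since $|\theta\cdot\grad u| \leq C$ and $f$ is Lipschitz, this gives \eqref{BoundaryEstimate}.

To estimate spatial differences we use dilations, which map $X$ into itself. Fix $z \in X$ and $0 < s < 1$, and let
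\[
U(x,\theta) = s^{-1}\big(u(x + s(z-x),\theta) - u(x,\theta)\big).
\]
Since the coefficients are Lipschitz, $\theta\cdot\grad U = AU + S$ with $|S| \leq C$. By \eqref{BoundaryEstimate}, the incoming value $F$ of $U$ satisfies $|F| \leq C/|\theta\cdot\nu|$. Proposition \ref{Collision} gives
\[
U = JF + KJF + G(\mu PKJF + S).
\]
The distance from $x$ to the tangent plane at $\gamma_-$ is at least $d(x)$, so
\begin{equation}\label{Transversal}
|\theta\cdot\nu(\gamma_-)| \geq d(x)/\diam X.
\end{equation}
Thus $|JF| \leq C/d$. Changing variables from $\theta$ to $y = \gamma_-$, we also get
\[
\int_{S^2} |JF|\,d\theta \leq C\int_{\partial X}\frac{dS(y)}{|x-y|^2} \leq C\ell(x).
\]
The function $d$ is concave, so $d(x-t\theta) \geq (1 - t/t_-)d(x)$ and
\begin{equation}\label{LogIntegral}
\int_0^{t_-}\ell(x - t\theta)\,dt \leq C\ell(x).
\end{equation}
Hence $|KJF| \leq C\ell$. By \eqref{Riesz}, $|\mu PKJF| \leq CI\ell$, and $I\ell$ is bounded because $\ell \in L^4(X)$. Altogether
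\[
|U| \leq C/d, \qquad \int_{S^2}|U|\,d\theta \leq C\ell,
\]
uniformly in $z$ and $s$.

Now let $0 < |x-x'| \leq d(x)/2$. Put $s = |x-x'|/r_0$, where $r_0$ is the inradius of $X$. Choose $z,z' \in X$ with $z - z' = (1-s)(x'-x)/s$. Then $x + s(z-x) = x' + s(z'-x')$, and the bounds for $U$ at $x$ and at $x'$ give both \eqref{L1Lipschitz} and $|\grad_x u| \leq C/d$.

For the angular derivative we use $u = Jf + T^{-1}\mu Pu$. By \eqref{Transversal} and the implicit function theorem, $|\grad_\theta t_-| \leq C/d$. We also have $|\grad_\theta(\mu Pu)| \leq C$ and, by \eqref{L1Lipschitz}, $|\grad_x(\mu Pu)| \leq C\ell$. Comparing the integrals along two rays from $x$ up to the smaller of their lengths, and arguing as in \eqref{LogIntegral}, we obtain $|\grad_\theta u| \leq C/d$.
\end{proof}

We can now expand $Z$ near the diagonal. Let $\alpha \in [0,\pi]$ be the angle between $\theta$ and $\theta'$, and define
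\[
\kappa(\theta,\theta') = \frac{\alpha}{\sin\alpha} - 1.
\]
This weight is nonnegative, and $\int_{S^2}\kappa\,d\theta' = \pi^3 - 4\pi$. For a point source in a homogeneous medium, an expansion of the following kind is classical \cite{CdHP}.

\begin{prop}\label{Expansion}
The kernel $Z$ is integrable. For almost all $x \in X$, $\omega \in S^2$ and $0 < r \leq d(x)$,
\begin{equation}\label{ZExpansion}
\left|Z\Big(x - \frac r2\omega, x + \frac r2\omega\Big) - \frac{W(x,\omega)}{r^2} - \frac{V(x,\omega)}{r}\right| \leq C\Big(\frac{1}{d(x)} + |\log r|\Big).
\end{equation}
The functions $W$ and $V$ are bounded by $C$ and are locally Lipschitz, with gradients in $(x,\omega)$ bounded by $C/d(x)$. The function $W$ is the even part of $uv$ in the angular variable, and
\begin{equation}\label{NFunctional}
N(x) := \int_{S^2} V(x,\omega)\,d\omega = \iint \kappa(\theta,\theta')\rho(x,\theta,\theta')\,d\theta\,d\theta'.
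\end{equation}
\end{prop}

\begin{proof}
Insert
\[
G = \sum_{j=0}^3 K^jT^{-1} + G(\mu PT^{-1})^4
\]
into \eqref{ZFunctional}. By \eqref{Riesz}, the $j$th term has a kernel $Z^{(j)}$ dominated by the kernel of $CI^{j+1}$. The last term defines a bounded operator from $L^1(X)$ to $L^\infty(X)$, so its kernel is bounded. Thus $Z$ is integrable, and everything except $Z^{(0)}$ and $Z^{(1)}$ belongs to the error in \eqref{ZExpansion}.

Put $y' = x - r\omega/2$ and $y = x + r\omega/2$. Then
\[
r^2Z^{(0)}(y',y) = u(y',\omega)e^{-\tau(y',x)}\,e^{-\tau(x,y)}v(y,\omega).
\]
Integrating the RTE from $y'$ to $x$ gives
\[
u(y',\omega)e^{-\tau(y',x)} = u(x,\omega) - \frac r2\mu Pu(x,\omega) + O(r^2/d),
\]
and there is a similar formula for $v$. Therefore
\begin{equation}\label{Z0}
Z^{(0)}(y',y) = \frac{uv}{r^2} - \frac{\mu(vPu + uP^*v)}{2r} + O(1/d),
\end{equation}
where the right side is evaluated at $(x,\omega)$.

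The single scattering kernel is
\[
Z^{(1)}(y',y) = \int_X \frac{u(y',\theta')\,e^{-\tau(y',z)}\,k(z,\theta,\theta')\,e^{-\tau(z,y)}\,v(y,\theta)}{|z-y'|^2\,|y-z|^2}\,dz,
\]
where $\theta'$ and $\theta$ are the directions of $z - y'$ and $y - z$. The numerator differs from $\rho(x,\theta,\theta')$ by at most $C(r/d + |z-x|)$. Replacing it by $\rho(x,\theta,\theta')$ therefore changes the integral by $O(1/d + |\log r|)$. Extending the integral to $\R^3$ then changes it by $O(1/d)$. After a translation and a scaling, we find that
\[
Z^{(1)}(y',y) = r^{-1}V^{(1)}(x,\omega) + O(1/d + |\log r|),
\]
where
\[
V^{(1)}(x,\omega) = \int_{\R^3} \rho\Big(x,\frac{\omega - z}{|\omega - z|},\frac{z}{|z|}\Big)\frac{dz}{|z|^2|\omega - z|^2}.
\]
Exchanging $y$ and $y'$ reverses $\omega$. So \eqref{ZExpansion} holds if $V$ is the even part of $V^{(1)} - \mu(vPu + uP^*v)/2$. Rotating $\omega$ in $V^{(1)}$ has the same effect as rotating both angular arguments of $\rho$, so the gradient bounds follow from Lemma \ref{Lipschitz}.

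To prove \eqref{NFunctional}, integrate $r^{-1}V^{(1)}(x,\omega)$ over the unit ball in the variable $r\omega$. Undo the scaling, and write the two legs of the broken ray as $s\theta'$ and $t\theta$. This gives
\[
\frac12\int_{S^2} V^{(1)}\,d\omega = \iint \rho(x,\theta,\theta')\,\big|\{(s,t) \in \R_+^2 : |s\theta' + t\theta| < 1\}\big|\,d\theta\,d\theta'.
\]
The map $(s,t) \mapsto s\theta' + t\theta$ has Jacobian $\sin\alpha$, and it takes the set in braces to a sector of area $\alpha/2$. Hence $\int V^{(1)}d\omega = \iint \rho\,\alpha/\sin\alpha$. The integral of $\mu(vPu + uP^*v)/2$ is $\iint\rho$, and \eqref{NFunctional} follows.
\end{proof}

\begin{prop}\label{FunctionalStability}
Let $\eta = \delta^{1/36}$, and suppose $\eta \leq 1/10$. Wherever $d(x) \geq 2\eta$, we have
\[
|W_1 - W_2| + |N_1 - N_2| \leq C\eta.
\]
If the detector is matched, then $|\theta\cdot\grad(W_1 - W_2)(x,\theta)| \leq C\eta$ at the same points.
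\end{prop}

\begin{proof}
Convolve $Z_1 - Z_2$ with a smooth mollifier of radius $s = \eta^6$ in $\R^6$. By Proposition \ref{FourierStability}, the result is bounded by $C\delta s^{-6} = C$. Evaluate it at $(x - r\omega/2, x + r\omega/2)$, where $d(x) \geq \eta$ and $r$ is $\eta^2$ or $2\eta^2$. On the ball of radius $s$ about this point, the error in \eqref{ZExpansion} is at most $C/\eta$, and the two explicit terms vary by at most $Csr^{-3}/\eta \leq C/\eta$. Thus
\[
|r^{-2}(W_1 - W_2) + r^{-1}(V_1 - V_2)| \leq C/\eta
\]
for both values of $r$. It follows that $|W_1 - W_2| \leq C\eta^3$ and $|V_1 - V_2| \leq C\eta$ wherever $d \geq \eta$.

If the detector is matched, then $W = uv$ by \eqref{Matched}. By \eqref{Balance} and Lemma \ref{Lipschitz}, the spatial gradient of $\theta\cdot\grad W$ is at most $C/d$. A difference quotient with step $\eta^2$ in the direction $\theta$ now gives the last claim.
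\end{proof}

\section{Inversion for Isotropic Scattering}

This section is informal, and the proofs do not depend on it. Suppose that the data are exact, the detector is matched, and $p = 1/4\pi$. Then $S = \mu Pu$ is a function of $x$ alone. By \eqref{Matched} and \eqref{Balance},
\[
W = u(x,\theta)u(x,-\theta), \qquad \theta\cdot\grad W = S\,\big(u(x,-\theta) - u(x,\theta)\big).
\]
Solving for $u$, we get
\[
u = \sqrt{W + \Big(\frac{\theta\cdot\grad W}{2S}\Big)^2} - \frac{\theta\cdot\grad W}{2S}.
\]
So at each point the whole angular profile of the light, and with it $\mu = S/Pu$, is known up to the single number $S(x)$. There are two ways to find this number.

\subsection{Where there is a net flux}
The even part of the RTE reads
\[
\frac{\theta\cdot\grad W}{2S^2}\,\theta\cdot\grad S + \sigma\sqrt{W + \Big(\frac{\theta\cdot\grad W}{2S}\Big)^2} = S + \frac{(\theta\cdot\grad)^2W}{2S}.
\]
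For given $x$ and $S(x)$, this is a linear system for $\grad S$ and $\sigma$, with one equation for each $\theta$. It has at most one solution unless $\theta\cdot\grad W(x,\theta)$ vanishes for every $\theta$. Away from such points, $S$ therefore obeys a known ordinary differential equation along any curve. An initial value is available at the illuminated point $x_0$. There $f$ gives $u$ in the incoming directions, $W$ gives it in the outgoing directions, and $N$ then gives $\mu$.

\subsection{Where there is no net flux}
If $\theta\cdot\grad W(x,\theta)$ vanishes for every $\theta$, the differential equation is lost. We cannot exclude such points, since we have only one source. But at such a point $u = \sqrt W$, whatever $S$ is, and \eqref{NFunctional} gives
\[
\mu(x) = 4\pi N(x)\Big(\iint \kappa(\theta,\theta')\sqrt{W(x,\theta)W(x,\theta')}\,d\theta\,d\theta'\Big)^{-1}.
\]
The second method thus works exactly where the first fails. We next make this alternative quantitative, for a general phase function.

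\section{Reconstruction and Stability}

Throughout this section we compare two media, and write
\[
h = \sigma_1 - \sigma_2, \qquad \beta = 1 - \frac{\mu_2}{\mu_1}, \qquad \zeta = \log\frac{u_1}{u_2}.
\]
The two transport equations give
\begin{equation}\label{ZetaEquation}
\theta\cdot\grad\zeta = -h + F, \qquad F = \frac{\mu_1Pu_1}{u_1} - \frac{\mu_2Pu_2}{u_2}.
\end{equation}
Given a compact set $Y \subset X$, we put $c_0 = \frac12\min_Y d$ and $Y' = \{x \in X: d(x) \geq c_0\}$. As before, $\eta = \delta^{1/36}$. The unknown coefficients in Theorems \ref{MainTheorem} and \ref{ThickTheorem} are bounded by $M$, so we may assume that $\eta$ is small in terms of $X$ and $Y$.

\subsection{Proof of Theorem \ref{MainTheorem}}

Here the detector is matched. We begin at a fixed point $x$, which we omit from the notation. Define
\[
e_i(\theta,\theta') = p(\theta,\theta')u_i(\theta')u_i(-\theta), \qquad
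D_i(\theta) = \int_{S^2}\big(e_i(\theta,\theta') - e_i(\theta',\theta)\big)\,d\theta'.
\]
Then $D_i$ has mean zero, and \eqref{Balance} and \eqref{NFunctional} become
\begin{equation}\label{LocalData}
\theta\cdot\grad W_i = \mu_iD_i, \qquad N_i = \mu_i\iint\kappa e_i.
\end{equation}
Let $\Lambda = \int_0^1 e_1^te_2^{1-t}\,dt$, so that $e_1 - e_2 = \Lambda\log(e_1/e_2)$. Set
\[
L\varphi(\theta) = \int_{S^2}\big(\Lambda(\theta,\theta') + \Lambda(\theta',\theta)\big)\big(\varphi(\theta) - \varphi(\theta')\big)\,d\theta'.
\]
We measure the error in the functionals at $x$ by
\[
E = \sup_\theta\big(|W_1 - W_2| + |\theta\cdot\grad(W_1 - W_2)|\big) + |N_1 - N_2|.
\]
The first estimate below is a continuous, quantitative form of the uniqueness of matrix balancing; compare \cite{Osb}.

\begin{lemma}\label{Local}
Suppose that $u_1,u_2,\mu_1 \geq \lambda > 0$ at $x$. Then $L$ is invertible on the functions of mean zero in $L^1(S^2)$ and in $L^\infty(S^2)$, with $\|L^{-1}\| \leq C$. The function $B = L^{-1}D_2$ satisfies $\|B\|_{L^\infty} \leq C$, and
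\begin{align}
\|\zeta - \beta B\|_{L^\infty(S^2)} &\leq CE, \label{ZetaBeta}\\
|\beta| &\leq C\big(\|\zeta\|_{L^1(S^2)} + E\big). \label{BetaZeta}
\end{align}
Consequently there is $c_1 > 0$ such that
\begin{equation}\label{Alternative}
\|B\|_{L^1(S^2)} \geq c_1 \quad \mbox{or} \quad |\beta| \leq CE.
\end{equation}
The constants depend only on $p$, $\sup f$ and $\lambda$.
\end{lemma}

\begin{proof}
The kernel in the definition of $L$ is symmetric, bounded, and bounded below by some $c > 0$. On functions of mean zero we can therefore write $L = 4\pi c + L'$, where $L'$ has the same form with a nonnegative symmetric kernel. The operators $e^{-tL'}$ preserve positivity, constants and means, so they are contractions on $L^1$ and $L^\infty$. The formula $L^{-1} = \int_0^\infty e^{-4\pi ct}e^{-tL'}dt$ gives the bounds on $L^{-1}$ and $B$.

Since $W_i(\theta) = u_i(\theta)u_i(-\theta)$, we have
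\begin{equation}\label{Odd}
\zeta(\theta) + \zeta(-\theta) = \log(W_1/W_2) = O(E).
\end{equation}
Hence the mean of $\zeta$ is $O(E)$, and
\begin{equation}\label{EDifference}
e_1 - e_2 = \Lambda\,\big(\zeta(\theta') + \zeta(-\theta)\big) = \Lambda\,\big(\zeta(\theta') - \zeta(\theta)\big) + O(E).
\end{equation}
It follows that $D_1 - D_2 = -L\zeta + O(E)$. On the other hand, \eqref{LocalData} gives $D_1 - D_2 = -\beta D_2 + O(E)$. Thus $L(\zeta - \beta B) = O(E)$, which proves \eqref{ZetaBeta}.

The second identity in \eqref{LocalData} gives
\[
\beta\iint\kappa e_2 = \frac{N_1 - N_2}{\mu_1} - \iint\kappa(e_1 - e_2).
\]
The integral on the left is bounded below. By the first equality in \eqref{EDifference}, and because $\int\kappa\,d\theta'$ is a finite constant, the last integral is at most $C\|\zeta\|_{L^1}$ in size. This proves \eqref{BetaZeta}. Together the two estimates give $|\beta| \leq C\|B\|_{L^1}|\beta| + CE$, and \eqref{Alternative} follows.
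\end{proof}

The next lemma will let us eliminate the unknown $h$ from \eqref{ZetaEquation}.

\begin{lemma}\label{Band}
If $\|B\|_{L^\infty(S^2)} \leq C_1$ and $\|B\|_{L^1(S^2)} \geq c_1$, then there is $c = c(c_1,C_1) > 0$ such that
\[
\int_{S^2}|B(\theta)\,\theta\cdot\xi + a|\,d\theta \geq c|\xi| \qquad \mbox{for all } \xi \in \R^3,\ a \in \R.
\]
\end{lemma}

\begin{proof}
We may take $|\xi| = 1$. For $t \leq 1$ the band $|\theta\cdot\xi| \leq t$ has area $4\pi t$. Integrating outside the band with $t = c_1/(8\pi C_1)$ gives $\int|B\,\theta\cdot\xi|\,d\theta \geq c_2 := tc_1/2$. This settles the case $|a| \leq c_2/(8\pi)$. If $|a|$ is larger, the integrand is at least $c_2/(16\pi)$ on the band $|\theta\cdot\xi| \leq c_2/(16\pi C_1)$.
\end{proof}

We now prove the theorem, with constants depending on $X,Y,p,f$ and $M$. Let $x_0$ be a boundary point with $f(x_0,\cdot) > 0$. For $y \in Y'$ and $0 < t \leq 1$, let $x_t = x_0 + t(y - x_0)$. By concavity, $d(x_t) \geq c_0t$.

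Let $\Omega$ be the union of the balls of radius $c_0t/2$ about all such points $x_t$. In $\Omega$ we have $|x - x_0| \leq Cd(x) \leq Ct_-$, and so $f(\gamma_-,\theta) \geq f(x_0,\theta) - Ct_-$. Lemma \ref{Positivity} then shows that $u_1$ and $u_2$ are bounded below on $\Omega\times S^2$. Thus Lemma \ref{Local} holds uniformly in $\Omega$.

Put $s = \sqrt\eta$ and $t_0 = 4s/c_0$. For $t_0 \leq t \leq 1$, the ball of radius $s$ about $x_t$ lies in $\Omega\cap\{d \geq 2\eta\}$. On this ball $E \leq C\eta$ by Proposition \ref{FunctionalStability}. Since $|F| \leq C(|\beta| + \|\zeta\|_{L^\infty(S^2)})$, equations \eqref{ZetaEquation} and \eqref{ZetaBeta} give
\begin{equation}\label{TwoRelations}
\zeta = \beta B + O(\eta), \qquad \theta\cdot\grad\zeta = -h + O(|\beta| + \eta).
\end{equation}

\smallskip
\emph{The initial value.} At $x = x_{t_0}$ we have $|x - x_0| \leq Cs$. Both media have the same source, so \eqref{BoundaryEstimate} gives
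\[
|\zeta(x,\theta)| \leq C\min\big(1, s/|\theta\cdot\nu(x_0)|\big) \qquad \mbox{if } \theta\cdot\nu(x_0) < 0.
\]
By \eqref{Odd}, the same bound holds on the other hemisphere. Hence $\|\zeta(x,\cdot)\|_{L^1} \leq Cs|\log s|$, and \eqref{BetaZeta} gives
\begin{equation}\label{Initial}
|\beta(x_{t_0})| \leq C\eta^{1/3}.
\end{equation}

\smallskip
\emph{Propagation.} Let $x = x_t$ with $t_0 \leq t \leq 1$, and let $|z - x| \leq s$. We have
\[
B(z) - B(x) = L_z^{-1}\big(D_2(z) - D_2(x) - (L_z - L_x)B(x)\big).
\]
The kernels $e_2$ and $\Lambda$ are Lipschitz functions of the values of $p,u_1,u_2$, and $B(x)$ is bounded. Therefore \eqref{L1Lipschitz} yields
\begin{equation}\label{BLipschitz}
\|B(z) - B(x)\|_{L^1(S^2)} \leq C\ell(x)s.
\end{equation}
Let $j_s$ be a smooth mollifier of radius $s$ in $\R^3$, and put $\beta_s = \beta * j_s$ and $h_s = h * j_s$. Since $\beta$ is Lipschitz, $|\beta(z) - \beta_s(x)| \leq Cs$. The first relation in \eqref{TwoRelations} gives
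\begin{multline*}
\theta\cdot\grad(\zeta * j_s)(x,\theta) = B(x,\theta)\,\theta\cdot\grad\beta_s(x)\\
+ \int\beta(z)\big(B(z,\theta) - B(x,\theta)\big)\,\theta\cdot\grad j_s(x - z)\,dz + O(\eta/s).
\end{multline*}
By the second relation, the left side is $-h_s(x) + O(|\beta_s(x)| + s)$. Using \eqref{BLipschitz} and $\eta/s = s$, we conclude that
\begin{equation}\label{KeyInequality}
\int_{S^2}\big|B(x,\theta)\,\theta\cdot\grad\beta_s(x) + h_s(x)\big|\,d\theta \leq C\ell(x)\big(|\beta_s(x)| + s\big).
\end{equation}

Choose $C_2$ so large that $|\beta_s(x)| \geq C_2s$ rules out the second alternative in \eqref{Alternative}. At points where this inequality holds, $\|B\|_{L^1} \geq c_1$. Lemma \ref{Band} and \eqref{KeyInequality} then give $|\grad\beta_s| \leq C\ell|\beta_s|$. So the Lipschitz function
\[
\Theta(t) = \max\big(|\beta_s(x_t)|, C_2s\big)
\]
satisfies $\Theta' \leq C(1 + |\log t|)\Theta$ almost everywhere on $[t_0,1]$. The logarithm is integrable at zero, so $\Theta(1) \leq C\Theta(t_0)$. By \eqref{Initial} and \eqref{TwoRelations},
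\begin{equation}\label{BetaBound}
|\beta| + |\zeta| \leq C\eta^{1/3} \quad \mbox{on } Y'\times S^2.
\end{equation}
This gives the estimate for $\mu_1 - \mu_2$.

\smallskip
\emph{The attenuation.} Let $y \in Y$, and integrate \eqref{ZetaEquation} along a segment of length $t = \eta^{1/6}$ starting at $y$. The segment stays in $Y'$ and $h$ is Lipschitz, so \eqref{BetaBound} gives $t|h(y)| \leq C(\eta^{1/3} + t^2)$. Hence $|h(y)| \leq C\eta^{1/6} = C\delta^{1/216}$.

This proves the stability estimate. If the two counts agree, it holds for every $\delta > 0$ and every $Y$, so the two media coincide. \qed

\subsection{Proof of Theorem \ref{AbsorptionTheorem}}

For an unmatched detector we use a global inequality. It is a relative entropy estimate in the spirit of \cite{MMP}, and the way it gives uniqueness is modeled on the argument of Hohenberg and Kohn \cite{HohKoh}. We allow $\mu_1 \neq \mu_2$, since this case is needed in the next subsection. Put
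\[
\phi = \log(\mu_1/\mu_2), \qquad \psi(x,\theta,\theta') = \phi(x) + \zeta(x,\theta') - \zeta(x,\theta).
\]
Denoting angular means by a bar, we have
\begin{equation}\label{PsiNorm}
\iint\psi^2\,d\theta\,d\theta' = 16\pi^2\phi^2 + 8\pi\|\zeta - \bar\zeta\|_{L^2(S^2)}^2.
\end{equation}
In the next two lemmas we assume only \eqref{Absorption}, and that $f,g$ are bounded, nonnegative and nonzero.

\begin{lemma}\label{Entropy}
With $H$, $\rho$ and $R$ as in \eqref{HFunctional} and \eqref{CollisionDensity},
\[
\int_X\iint\min(\rho_1,\rho_2)\,\psi^2\,d\theta\,d\theta'\,dx \leq \int_X\big(\phi(R_1 - R_2) - h(H_1 - H_2)\big)\,dx.
\]
\end{lemma}

\begin{proof}
Lemma \ref{Positivity} shows that $\zeta$ is bounded. By \eqref{ZetaEquation} and \eqref{Balance},
\begin{gather*}
u_1v_1\,\theta\cdot\grad\zeta = -hu_1v_1 + \int_{S^2}\rho_1(1 - e^{-\psi})\,d\theta',\\
\int_{S^2}\zeta\;\theta\cdot\grad(u_1v_1)\,d\theta = \iint\rho_1(\phi - \psi)\,d\theta\,d\theta'.
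\end{gather*}
The function $u_1v_1\zeta$ is Lipschitz on each chord. It vanishes at the incoming end, because there either $f > 0$ and $\zeta = 0$, or $f = 0$ and $u_1 = 0$. Integrating its derivative, we obtain
\[
\int_{\Gamma_+} gu_1\zeta\;\theta\cdot\nu\,d\theta\,dS + \int_X\iint\rho_1(e^{-\psi} - 1 + \psi) = \int_X(\phi R_1 - hH_1).
\]
Add to this the same identity with the media exchanged. The boundary integrand becomes $g(u_1 - u_2)\zeta\;\theta\cdot\nu \geq 0$. The two functions $e^{\mp\psi} - 1 \pm \psi$ are nonnegative, and their sum is at least $\psi^2$. The lemma follows.
\end{proof}

The proof of the next lemma borrows the Fourier localization used in velocity averaging \cite{GLPS}.

\begin{lemma}\label{Averaging}
Let $\chi \in C_c^\infty(X)$, and suppose that $u_1,u_2 \geq \lambda > 0$ on $\operatorname{supp}\chi$. Then
\[
\|\chi h\|_{H^{-1/2}(\R^3)} \leq CM\|\psi\|_{L^2(\operatorname{supp}\chi\times S^2\times S^2)},
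\]
where $C$ depends only on $\chi,\lambda,p$ and $\sup f$.
\end{lemma}

\begin{proof}
The two kernels $k_i(\theta,\theta')u_i(\theta')/u_i(\theta)$ are at most $CM$, and their ratio is $e^\psi$. Hence $|F| \leq CM\int|\psi|\,d\theta'$ on $\operatorname{supp}\chi$. Let $\zeta^o$ be the odd part of $\zeta$, and $F^e$ the even part of $F$. The even part of \eqref{ZetaEquation} gives
\[
\chi h = -\theta\cdot\grad(\chi\zeta^o) + \zeta^o\,\theta\cdot\grad\chi + \chi F^e.
\]
Take the Fourier transform in $x$, with dual variable $\xi$. Integrate the squared modulus over the band $|\theta\cdot\xi| \leq 1$, and then over $\xi$. The band has area $4\pi\min(1,|\xi|^{-1})$, and the left side does not depend on $\theta$. So $\|\chi h\|_{H^{-1/2}}$ is controlled by the $L^2$ norms of $\zeta^o$ and $F$ on $\operatorname{supp}\chi\times S^2$. By \eqref{PsiNorm}, this proves the claim.
\end{proof}

Now let $\mu_1 = \mu_2$. By Lemma \ref{Positivity}, the functions $u_i$, $v_i$ and $\rho_i$ are bounded below on $\operatorname{supp}\chi$. The two lemmas therefore give
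\[
\|\chi(\sigma_1 - \sigma_2)\|_{H^{-1/2}}^2 \leq C\int_X(\sigma_1 - \sigma_2)(H_2 - H_1)\,dx.
\]
By \eqref{HFunctional}, $\M^{01}$ determines the Fourier transform of $H$. Since $\chi$ is arbitrary, Theorem \ref{AbsorptionTheorem} follows. \qed

\smallskip
If $\chi = 1$ on the support of $\sigma_1 - \sigma_2$, the same inequality gives the Lipschitz estimate
\begin{equation}\label{LipschitzEstimate}
\|\sigma_1 - \sigma_2\|_{H^{-1/2}(\R^3)} \leq C\|\chi(H_1 - H_2)\|_{H^{1/2}(\R^3)}.
\end{equation}

\subsection{Proof of Theorem \ref{ThickTheorem}}

In this subsection constants depend on $X,Y,p,f,g$ and $M$, but not on $\e$. The notation $o(1)$ refers to $\e \to 0$, uniformly over the media \eqref{Diffusive}. The absolute exponent $m$ may increase from line to line.

\begin{lemma}\label{ThickSolutions}
For small $\e$ we have $\|G\|_{L^\infty\to L^\infty} \leq C/\e$. Moreover, uniformly for $x \in Y'$,
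\[
u(x,\theta) \geq c, \qquad \|u(x,\cdot) - \bar u(x)\|_{L^2(S^2)} = o(1),
\]
and the same holds for $v$.
\end{lemma}

\begin{proof}
We build a barrier from the usual diffusion expansion \cite{BSS}. Let $\Sigma$ be an open neighborhood of $x_0$ in $\partial X$ on which $f$ is bounded below. Fix $y \in Y'$, let $\omega$ be the direction of $y - x_0$, and put
\[
b(x) = \tfrac12 d(y) - (x - y)\cdot\omega - a|(x - y)\times\omega|^2.
\]
Then $|\grad b| \geq 1$ and $b(y) > 0$. As $a \to \infty$, the sets $\{b \geq 0\}$ decrease to a half-line which meets $\partial X$ only at $x_0$. We can therefore fix $a$ so that $b < 0$ on the compact set $\partial X\setminus\Sigma$.

The operator $1 - P$ acts on spherical harmonics of degrees one and two as multiplication by numbers $\lambda_1,\lambda_2 > 0$. Set $\Phi_0 = e^{tb} - 1$, $w = (\lambda_1\mu_s)^{-1}\grad\Phi_0$, and
\[
\Phi = \Phi_0 - \e\,\theta\cdot w + \frac{\e^2}{\lambda_2\mu_s}\Big(\sum_{i,j}\theta_i\theta_j\partial_iw_j - \frac13\operatorname{div}w\Big).
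\]
Direct substitution gives
\[
(\theta\cdot\grad - A)\Phi = \e\Big(-\frac13\operatorname{div}w + \mu_a\Phi_0\Big) + O(\e^2).
\]
The expression in parentheses is at most $e^{tb}(-ct^2 + Ct + M)$. Fix $t$ so large that this is negative. For small $\e$ we then have $(\theta\cdot\grad - A)\Phi \leq -c\e$ in $X\times S^2$ and $\Phi \leq Cf$ on $\Gamma_-$. By Proposition \ref{Collision}, $Cu \geq \Phi$, and $\Phi \geq c$ near $y$. A finite cover of $Y'$ gives the lower bound for $u$. Proposition \ref{Collision} also gives $c\e\,G1 \leq \sup|\Phi| - \Phi$, which is the bound for $G$.

For the last estimate, take any sequence of media with $\e_j \to 0$, and any points $x_j \in Y'$. Let $U_j(y,\theta) = u_j(x_j + \e_jy,\theta)$, extended by zero. Along a subsequence, both rescaled coefficients converge locally uniformly to a constant $\mu_0 > 0$. Along a further subsequence, $U_j$ converges weak-$*$ to a bounded solution of
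\[
\theta\cdot\grad U + \mu_0(1 - P)U = 0 \quad \mbox{on } \R^3\times S^2.
\]
For $\xi \neq 0$, the operator $i\theta\cdot\xi + \mu_0(1 - P)$ on $L^2(S^2)$ is a compact perturbation of an invertible one. It is injective, because the real part of its quadratic form vanishes only on constants, and no nonzero constant is in its kernel. It is therefore invertible. So the Fourier transform of $U$ in $y$ is supported at the origin. Being bounded, $U$ is independent of $y$. Then $PU = U$, and $U$ is a constant.

Finally, write $u_j = Jf + KJf + K^2u_j$. The first two terms are exponentially small at $x_j$. In the rescaled variables, $PKU_j(y,\theta)$ is the integral of $U_j(z,\theta')$ against a kernel which converges pointwise and is bounded by $C|y - z|^{-2}e^{-|y - z|/M}$. These kernels converge in $L^1$, so $PKU_j(y,\theta) \to U$ for every $(y,\theta)$. By dominated convergence, $U_j(0,\theta) \to U$ for every $\theta$, and hence in $L^2(S^2)$. Since the original sequence was arbitrary, the estimate follows.
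\end{proof}

The media \eqref{Diffusive} satisfy \eqref{Absorption} and \eqref{Regularity} with $C/\e$ in place of $M$. By \eqref{Polynomial} and Lemma \ref{ThickSolutions}, Proposition \ref{FunctionalStability} holds with the constant $C\e^{-m}$.

\smallskip
\emph{Case (i).} Lemma \ref{Local} applies on $Y'$ with constants independent of $\e$. By \eqref{Phase}, $D_2$ vanishes when $u_2$ is independent of $\theta$. Hence
\[
\|B\|_{L^1} \leq C\|D_2\|_{L^1} \leq C\|u_2 - \bar u_2\|_{L^2} = o(1).
\]
For small $\e$, the second alternative in \eqref{Alternative} therefore holds everywhere on $Y'$. Thus $|\beta| + |\zeta| \leq C\e^{-m}\eta$ there. Integrating \eqref{ZetaEquation} over segments of length $\eta^{1/2}$ gives $|h| \leq C\e^{-m}\eta^{1/2}$ on $Y$.

\smallskip
\emph{Case (ii).} Let $\zeta^* = \log(v_1/v_2)$, and define
\[
\mathcal{E}(x)^2 = \phi^2 + \|\zeta - \bar\zeta\|_{L^2(S^2)}^2 + \|\zeta^* - \overline{\zeta^*}\|_{L^2(S^2)}^2.
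\]
Apply Lemma \ref{Entropy} twice, the second time with the source and detector exchanged. By \eqref{Phase}, the exchange leaves $H$ and $R$ unchanged. We have $\rho_i \geq c/\e$ on $Y'$, and $\phi$ vanishes outside $Y$. So by \eqref{PsiNorm},
\begin{equation}\label{ThickEntropy}
\int_{Y'}\mathcal{E}^2\,dx \leq C\e\int_Y|\phi|\,|R_1 - R_2|\,dx + C\|H_1 - H_2\|_{L^1(X)}.
\end{equation}

The function $R$ is not measured, but for nearly isotropic light it is nearly a multiple of $N$. Let $\kappa_0 = \int\kappa p\,d\theta' > 0$. Then
\[
1 - \kappa_0\frac{R}{N} = \Xi(u,v) := \frac{\iint(\kappa - \kappa_0)p\,u(\theta')v(\theta)\,d\theta\,d\theta'}{\iint\kappa p\,u(\theta')v(\theta)\,d\theta\,d\theta'}.
\]
By Schur's test, both bilinear forms are bounded on $L^2(S^2)$. The numerator vanishes when either argument is constant. So $\Xi$ is smooth near $(1,1)$ in $L^2\times L^2$, and its derivative vanishes at $(1,1)$.

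Multiplying $u$ or $v$ by a positive number does not change $\Xi$. We may thus replace $u_i$ by $\tilde u_i = u_i\exp(-\overline{\log u_i})$, and similarly for $v_i$. On $Y'$, Lemma \ref{ThickSolutions} shows that these four functions are within $o(1)$ of $1$ in $L^2(S^2)$, and that
\[
\|\tilde u_1 - \tilde u_2\|_{L^2} + \|\tilde v_1 - \tilde v_2\|_{L^2} \leq C\mathcal{E}.
\]
Therefore $|R_1/N_1 - R_2/N_2| \leq o(1)\mathcal{E}$. Since $N_1 \leq C/\e$ and $R_2/N_2 \leq C$, we get
\[
|R_1 - R_2| \leq o(1)\,\e^{-1}\mathcal{E} + C|N_1 - N_2|.
\]
For small $\e$ the first term is absorbed by the left side of \eqref{ThickEntropy}. Also, $H = \int W\,d\omega$ is bounded, and the set $\{d < 2\eta\}$ has volume $O(\eta)$. So Proposition \ref{FunctionalStability} gives
\[
\int_{Y'}\mathcal{E}^2\,dx \leq C\|N_1 - N_2\|_{L^\infty(Y)} + C\|H_1 - H_2\|_{L^1(X)} \leq C\e^{-m}\eta.
\]

Choose $\chi$ supported in $Y'$ and equal to one on $Y$. By \eqref{PsiNorm} and Lemma \ref{Averaging}, both $\chi\phi$ and $\chi h$ have $H^{-1/2}$ norm at most $C\e^{-m}\eta^{1/2}$. Testing a Lipschitz function $\varphi$ against a mollifier of radius $t \leq 1$ gives
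\[
\|\varphi\|_{L^\infty} \leq t\|\grad\varphi\|_{L^\infty} + Ct^{-2}\|\varphi\|_{H^{-1/2}}.
\]
With $t = \eta^{1/6}$, we conclude that $|\phi| + |h| \leq C\e^{-m}\eta^{1/6}$ on $Y$.

\smallskip
In both cases we have shown that $|\mu_{s,1} - \mu_{s,2}| + |h| \leq C\e^{-m}\delta^{1/216}$ on $Y$. Since
\[
\mu_{a,1} - \mu_{a,2} = \e^{-1}h - \e^{-2}(\mu_{s,1} - \mu_{s,2}),
\]
the proof of Theorem \ref{ThickTheorem} is complete. \qed

\end{document}
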